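\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\2}{2^{*}_{s}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ball}{\mathcal{B}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Concentration at magnetic wells]{Concentration at magnetic wells for a fractional Kirchhoff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional magnetic operators; Kirchhoff equation; magnetic wells; ground states.}
\subjclass[2020]{35A15, 35B25, 35R11, 58E05.}

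\begin{abstract}
We study the fractional magnetic Kirchhoff equation
\[
\left(a\e^{2s}+b\e^{4s-3}[u]_{A/\e}^{2}\right)(-\Delta)_{A/\e}^{s}u+V(x)u=f(|u|^{2})u\quad\mbox{in }\R^{3},
\]
where $s\in(\frac34,1)$ and the right-hand side grows like $|u|^{p-2}u$ with $2<p<4$. Its known semiclassical states have width $\e$ and are located by $V$. We find solutions of a different kind, which have negative energy, width $\sqrt\e$ and diverging amplitude, and are located by the magnetic field $B=\curl A$. Every well of $|B|$ with positive bottom carries such solutions, even if $V$ has no critical point, and we bound their number from below by the topology of the well. Under a global condition on $B$, the ground states concentrate at the minima of $|B|$ for every bounded potential $V$. We also treat fields with zeros and uniform fields.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the equation
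\begin{equation}\label{P}
\left(a\e^{2s}+b\e^{4s-3}[u]_{A/\e}^{2}\right)(-\Delta)_{A/\e}^{s}u+V(x)u=f(|u|^{2})u\quad\mbox{in }\R^{3},
\end{equation}
where $\e>0$ is small, $a,b>0$, $s\in(\frac34,1)$, $V\in C(\R^3,\R)$ and $A\in C^1(\R^3,\R^3)$. Here $(-\Delta)^s_A$ is the fractional magnetic Laplacian of d'Avenia and Squassina \cite{DS}, normalized so that its quadratic form is
\[
[u]_A^2=\iint_{\R^6}\frac{|u(x)-e^{\imath(x-y)\cdot A(\frac{x+y}{2})}u(y)|^2}{|x-y|^{3+2s}}\,dxdy .
\]
We write $B=\curl A$, $\2=\frac{6}{3-2s}>4$ and $H^s_A=\{u\in L^2(\R^3,\C):[u]_A<\infty\}$. Throughout the paper the nonlinearity satisfies only
\begin{itemize}
\item[$(f)$] $f\in C([0,\infty),\R)$, $f(0)=0$, and $\lim_{t\to\infty}f(t)/t^{\frac{p-2}{2}}=1$ for some $p\in(2,4)$.
\end{itemize}
With $F(t)=\int_0^tf$, solutions of \eqref{P} are the critical points of
\[
\E_\e(u)=\frac{a\e^{2s}}2[u]_{A/\e}^2+\frac{b\e^{4s-3}}4[u]_{A/\e}^4+\frac12\int_{\R^3}V|u|^2\,dx-\frac12\int_{\R^3}F(|u|^2)\,dx
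\]
in $\{u\in H^s_{A/\e}:\int|V||u|^2<\infty\}$. A ground state is a nontrivial solution of least energy. Two solutions are geometrically distinct if they do not differ by a constant phase.

For magnetic Schr\"odinger equations ($b=0$) it has been known since \cite{K,CS} that semiclassical states are located by $V$, and that $A$ only contributes a phase at leading order; see also \cite{AFF,AD}. For Kirchhoff equations with $A=0$, concentration at the minima of $V$ was proved by He and Zou \cite{HZ} for $4$-superlinear nonlinearities. Figueiredo, Ikoma and Santos J\'unior \cite{FIS} extended it to general ones, including the powers $2<p\le4$. Equation \eqref{P} combines both features. For $4$-superlinear $f$, Ambrosio \cite{A} proved that a well of $V$ in the sense of del Pino and Felmer \cite{DF} carries at least as many solutions as the category of its bottom; see \cite{JR} for the local operator. In all these results the solutions have width $\e$ and the limit problem contains no magnetic field.

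It is natural to ask whether this picture describes the ground states of \eqref{P} when $p<4$. We show that it does not. A field which stays away from zero makes $[u]_{A/\e}$ control the $L^p$ norm, so the Kirchhoff term dominates the nonlinearity at large amplitude. This creates solutions of negative energy on the magnetic length scale $\sqrt\e$, where $V$ is negligible.

To describe them, let $\BB\in\R^3\setminus\{0\}$, and let $[\cdot]_\BB$ and $H^s_\BB$ refer to the potential $\frac12\BB\times x$. The limit functional and the associated Sobolev constant are
\[
I_\BB(v)=\frac b4[v]_\BB^4-\frac1p\|v\|_p^p,\qquad S(|\BB|)=\inf_{v\in H^s_\BB\setminus\{0\}}\frac{[v]_\BB^2}{\|v\|_p^2}.
\]
Rotations and dilations give $S(\beta)=S(1)\beta^{s-\frac32+\frac3p}$, and $S(1)>0$ by Lemma \ref{poinc} below. Hence $S$ is strictly increasing, and so is
\[
m(|\BB|):=\inf I_\BB=-\frac{4-p}{4p}\big(bS(|\BB|)^2\big)^{-\frac p{4-p}}<0 .
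\]
Put
\[
\alpha=\frac{4s-3}{4-p}>0,\qquad M_\delta=\{x\in\R^3:\dist(x,M)\le\delta\}\quad\mbox{for }M\subset\R^3 .
\]
We call a family $(u_\e)$ a \emph{magnetic spike at $M$} if every sequence $\e\to0$ has a subsequence along which
\begin{equation}\label{spike}
\e^{\frac\alpha2}e^{-\imath\tau_\e}u_\e(x_\e+\sqrt\e\,\cdot)\to U\ \mbox{ in }L^p\cap L^{\2}(\R^3),\qquad \e^{\frac{\alpha p-3}2}\E_\e(u_\e)\to m(|B(x_0)|),
\end{equation}
where $x_\e\to x_0\in M$, the $\tau_\e$ are real polynomials of degree at most two, and $U$ minimizes $I_{B(x_0)}$.

Our first result moves the del Pino--Felmer condition from $V$ to $|B|$. We assume:
\begin{itemize}
\item[$(V)$] $V_0:=\inf_{\R^3}V>0$;
\item[$(B)$] there is a bounded open set $\Lambda$ such that $0<B_0:=\inf_\Lambda|B|<\min_{\partial\Lambda}|B|$.
\end{itemize}

\begin{thm}\label{thm1}
Assume $(V)$ and $(B)$, and let $M=\{x\in\Lambda:|B(x)|=B_0\}$. For all small $\e$, problem \eqref{P} has a solution $u_\e$ such that $(u_\e)$ is a magnetic spike at $M$ and, along the subsequences in \eqref{spike},
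\begin{equation}\label{decay}
\e^{\frac\alpha2}|u_\e(x)|\le\frac{C\e^{3/4}}{\e^{3/4}+\min\{|x-x_\e|^{3/2},|x-x_\e|^s\}}\quad\mbox{a.e. in }\R^3 .
\end{equation}
If $B/|B|:M\to\mathbb S^2$ is homotopic to a constant, then for every $\delta>0$ and all small $\e$ there are at least $\cat_{M_\delta}(M)$ geometrically distinct solutions with these properties.
\end{thm}

Nothing is required of $A$ at infinity, and $V$ need not have critical points. For instance, one may take $A=(1+|x|^2)(-x_2,x_1,0)$ and $V=2+\arctan x_1$. The homotopy condition holds if $B$ has no zero in the convex hull of $M$. By Borsuk's separation theorem, it also holds if $\R^3\setminus M$ is connected. We use it to rotate the limit profile continuously along $M$, and we do not know whether it is necessary.

Under a condition of Rabinowitz type \cite{Rab} on $|B|$ we can identify the ground states. Here $V$ may change sign and $B$ may vanish.

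\begin{thm}\label{thm2}
Let $V$ and $B$ be bounded, let $DA$ be uniformly continuous, and assume
\[
B_0:=\inf_{\R^3}|B|<\liminf_{|x|\to\infty}|B(x)| .
\]
Put $M=\{|B|=B_0\}$. For all small $\e$ the functional $\E_\e$ has a negative global minimum, so the ground states are its minimizers.
\begin{itemize}
\item[$(i)$] If $B_0>0$, every family of ground states is a magnetic spike at $M$.
\item[$(ii)$] If $B_0=0$, then for every $k\in\mathbb N$ and all small $\e$ there are at least $k$ geometrically distinct solutions of negative energy. These solutions, and all ground states, satisfy
\[
\e^{\frac{\alpha p-3}2}\E_\e(u_\e)\to-\infty\quad\mbox{and}\quad \|u_\e\|_{L^p(\R^3\setminus M_\delta)}=o(\|u_\e\|_p)\ \mbox{ for every }\delta>0 .
\]
\end{itemize}
\end{thm}

In a uniform field the position is again chosen by $V$, but the ground states keep the magnetic profile.

\begin{thm}\label{thm3}
Let $A$ be linear with $B\neq0$, and let $V$ be bounded with $V_0:=\inf V<\liminf_{|x|\to\infty}V(x)$. Put $M=\{V=V_0\}$. For all small $\e$ the functional $\E_\e$ has a negative global minimum, and every family of ground states is a magnetic spike at $M$. Moreover, for every $\delta>0$ and all small $\e$ there are at least $\cat_{M_\delta}(M)$ geometrically distinct solutions forming magnetic spikes at $M$.
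\end{thm}

The restriction $p<4$ is sharp, and the Kirchhoff term is essential. Indeed, for $f(t)=t^{(p-2)/2}$ every solution satisfies
\[
\E_\e(u)=\Big(\frac12-\frac1p\Big)\Big(a\e^{2s}[u]^2_{A/\e}+\int_{\R^3}V|u|^2dx\Big)+\Big(\frac14-\frac1p\Big)b\e^{4s-3}[u]_{A/\e}^4 .
\]
Under $(V)$ there is therefore no solution of negative energy if $p\ge4$ or $b=0$.

Sobolev minimizers in a constant field go back to Esteban and Lions \cite{EL}. For the local operator without Kirchhoff term, concentration governed by $B$ was obtained by Di Cosmo and Van Schaftingen \cite{DCVS}, by Fournais and Raymond \cite{FR}, and in \cite{FLRV}. In those papers $V$ is either absent or scaled down relative to the field. Our Proposition \ref{cc} is a nonlocal counterpart of their first order asymptotics. It is also known that subquartic Kirchhoff functionals can have minimizers of negative energy, for instance with steep potential wells \cite{SW}. What is new here, to our knowledge, is that \eqref{P} enters the purely magnetic regime by itself, with $A$ and $V$ fixed and in the usual semiclassical scaling.

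Let us outline the proof of Theorem \ref{thm1}. After rescaling, the coefficient of $V$ is a positive power of $\e$. The only mass which survives is produced by the field, and it is available only near $\Lambda$. A Kato inequality discards this mass, so the usual decay argument, as in \cite{A}, does not apply. We truncate the nonlinearity outside $\Lambda$ by a Hardy potential, an idea of Moroz and Van Schaftingen \cite{MVS}, and count low energy critical points by the method of Benci and Cerami \cite{BC}. We prove decay inside $\Lambda$ by a weighted estimate for the complex solution, and carry it outside by comparison. The resulting bound removes the truncation for all $s\in(\frac34,1)$ and $p\in(2,4)$.

Section 2 contains the tools. Section 3 introduces the scaling and the modified functional, and Section 4 finds its critical points. Theorem \ref{thm1} is proved in Section 5, and Theorems \ref{thm2} and \ref{thm3} in Section 6.

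\section{Preliminaries}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\ball_R(z)$ for balls, and $\Omega/h=\{x:hx\in\Omega\}$. Positive constants $c,C$ do not depend on $\e$. We often use that a statement holds for all small $\e$ if every sequence $\e\to0$ has a subsequence along which it holds.

For continuous $A$ and a real, bounded, Lipschitz function $\chi$ we set
\[
D_Au(x,y)=\frac{u(x)-e^{\imath(x-y)\cdot A(\frac{x+y}2)}u(y)}{|x-y|^{(3+2s)/2}},\qquad \langle u,v\rangle_A=\Re\iint_{\R^6}D_Au\,\overline{D_Av},
\]
\[
\Gamma_\chi(x)=\int_{\R^3}\frac{(\chi(x)-\chi(y))^2}{|x-y|^{3+2s}}\,dy\le C\|\chi\|_\infty^{2-2s}\|\nabla\chi\|_\infty^{2s}.
\]
The subscript $0$ refers to $A=0$. The following facts are standard; compare \cite{DS}.

\begin{lem}\label{basic}
Let $u\in H^s_A$.
\begin{itemize}
\item[$(i)$] $[|u|]_0\le[u]_A$ and $\|u\|_{\2}^2+\int|x|^{-2s}|u|^2\le C[u]_A^2$.
\item[$(ii)$] $[\chi u]_A^2\le2\iint\chi(x)^2|D_Au|^2+2\int\Gamma_\chi|u|^2$ and $[\chi u]_A^2\le\langle u,\chi^2u\rangle_A+\int\Gamma_\chi|u|^2$. In particular, compactly supported functions are dense in $H^s_A$.
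\item[$(iii)$] If $A_n-A_n'\to0$ locally uniformly, then $\|D_{A_n}\phi-D_{A_n'}\phi\|_{L^2(\R^6)}\le o(1)\|\phi\|_2$, uniformly for $\phi$ supported in a fixed ball.
\item[$(iv)$] If $(A_n)$ is locally uniformly bounded, $u_n\in H^s_{A_n}$ and $[u_n]_{A_n}\le C$, then a subsequence of $(u_n)$ converges a.e. and in $L^q_{loc}$ for all $q<\2$.
\end{itemize}
\end{lem}

\begin{proof}
Item $(i)$ follows from $|D_0|u||\le|D_Au|$ and the fractional Sobolev and Hardy inequalities \cite{DPV,FLS}. For $(ii)$ use the product rule and the identity
\[
|tz-t'z'|^2-\Re\,(z-z')\overline{(t^2z-t'^2z')}=(t-t')^2\,\Re\,z\overline{z'}\qquad(t,t'\in\R,\ z,z'\in\C).
\]
Finally,
\[
|D_Au-D_{A'}u|\le|u(y)|\min\big\{2,|x-y|\,|(A-A')(\tfrac{x+y}2)|\big\}\,|x-y|^{-(3+2s)/2}.
\]
This gives $(iii)$. Together with $(i)$, it also shows that the sequence in $(iv)$ is bounded in $H^s_{loc}$.
\end{proof}

Unless otherwise stated,
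\[
h=\sqrt\e,\qquad A_\e(x)=\frac h\e A(hx),\qquad[v]=[v]_{A_\e}.
\]
If $\tau$ is a real polynomial of degree at most two, then $\tau(x)-\tau(y)=(x-y)\cdot\nabla\tau(\frac{x+y}2)$, and so $[e^{-\imath\tau}u]_{A-\nabla\tau}=[u]_A$. For $y\in\R^3$ we take $\tau(x)=h^{-1}A(y)\cdot x+\frac12x\cdot DA(y)x$ and define $T_yv=e^{-\imath\tau}v(\cdot+y/h)$. Then
\begin{equation}\label{gauge}
[v]=[T_yv]_{A_{\e,y}},\qquad A_{\e,y}(x)=\frac12B(y)\times x+\int_0^1\big(DA(y+thx)-DA(y)\big)x\,dt .
\end{equation}

We call a measurable set $\Omega$ \emph{admissible} if $0<\inf_\Omega|B|\le\sup_\Omega|B|<\infty$ and $DA$ is uniformly continuous on its neighborhood $\Omega_1$. The next lemma is a local version, for variable fields, of the fractional magnetic Poincar\'e inequality of Nguyen and Van Schaftingen \cite{NVS}.

\begin{lem}\label{poinc}
If $\Omega$ is admissible, then $\|v\|_{L^q(\Omega/h)}\le C[v]$ for all small $\e$, all $v\in H^s_{A_\e}$ and all $q\in[2,\2]$.
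\end{lem}

\begin{proof}
By Lemma \ref{basic}-$(i)$ it suffices to treat $q=2$. Let $hx\in\Omega$ and $z,z'\in\ball_{1/2}(0)$. Going around the triangle with vertices $x$, $x+z$, $x+z'$, whose sides are shorter than $1$, we get
\[
|1-e^{\imath\Theta}|\,|v(x)|\le|D_{A_\e}v(x,x+z)|+|D_{A_\e}v(x+z,x+z')|+|D_{A_\e}v(x+z',x)|,
\]
where $\Theta$ is the sum of the three phases. This sum is unchanged when $\nabla\tau$ is subtracted from the potential. Hence \eqref{gauge} gives $\Theta=\frac12B(hx)\cdot(z'\times z)+o(1)$ uniformly. Since $B(hx)$ stays in a compact subset of $\R^3\setminus\{0\}$, we have $\iint|1-e^{\imath\Theta}|^2dzdz'\ge c$ for small $\e$. It remains to square the inequality and integrate in $z,z',x$.
\end{proof}

We also need a Kato inequality, which we prove with the test function used in \cite{A}.

\begin{lem}\label{kato}
Let $v\in H^s_A$ and let $W$ be real with $Wv\in L^{p'}_{loc}$. Suppose $\langle v,\psi\rangle_A=\Re\int Wv\bar\psi$ for all compactly supported $\psi\in H^s_A$. Then $\langle|v|,\phi\rangle_0\le\int W|v|\phi$ for all compactly supported $0\le\phi\in H^s$.
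\end{lem}

\begin{proof}
By mollification we may assume $\phi\in C_c^\infty$. Let $v_t=(|v|^2+t^2)^{1/2}$ with $t>0$. The map $z\mapsto z/(|z|^2+t^2)^{1/2}$ is Lipschitz and commutes with phases, so $\psi=\phi v/v_t\in H^s_A$. The convexity of $z\mapsto(|z|^2+t^2)^{1/2}$ gives $\Re\,D_Av\,\overline{D_A\psi}\ge D_0v_t\,D_0\phi$ pointwise. Since $|D_0v_t|\le|D_0|v||$, we can let $t\to0$ by dominated convergence.
\end{proof}

Finally we recall two facts about $(-\Delta)^s$. The kernel $\mathcal K$ of $((-\Delta)^s+1)^{-1}$ satisfies (see \cite{FQT})
\begin{equation}\label{kernel}
0<\mathcal K(x)\le C\min\{|x|^{2s-3},|x|^{-3-2s}\}.
\end{equation}
Also, since $0<s<3-2s$, there is $c_s>0$ such that (see \cite{FLS})
\begin{equation}\label{power}
(-\Delta)^s|x|^{-s}=c_s|x|^{-3s}\quad\mbox{in }\R^3\setminus\{0\}.
\end{equation}

\section{Variational setting and the modified functional}

We rescale both the variable and the amplitude:
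\[
u(x)=Hv(x/h),\qquad H=(h/\e)^\alpha,\qquad\mu=H^{2-p}.
\]
Since $H^{4-p}=(h/\e)^{4s-3}$, we get $\E_\e(u)=H^ph^3I_\e(v)$, where
\begin{equation}\label{I}
I_\e(v)=\frac{a_\e}2[v]^2+\frac b4[v]^4+\frac\mu2\int_{\R^3}V(hx)|v|^2dx-\frac12\int_{\R^3}F_\e(|v|^2)\,dx,
\end{equation}
$a_\e=a\mu(\e/h)^{2s}$, $f_\e(t)=\mu f(H^2t)$ and $F_\e(t)=\int_0^tf_\e$. As $\e\to0$ we have $H\to\infty$ and $\mu,a_\e\to0$. By $(f)$, for every $\eta>0$ there is $C_\eta$ such that, for $t\ge0$,
\begin{equation}\label{fe}
|f_\e(t^2)-t^{p-2}|\le\eta t^{p-2}+C_\eta\mu,\qquad|f_\e(t^2)|\le\eta\mu+C_\eta t^{p-2}.
\end{equation}
All this holds for any choice of $h$ with $\e/h\to0$, a fact we use in Section 6.

The following compactness result does not require $\Lambda$ to be bounded. Its proof follows the scheme of Lions \cite{L}.

\begin{prop}\label{cc}
Let $\Lambda$ be open, let $\Lambda_d$ be admissible for some $d>0$, and suppose that $B_0=\inf_\Lambda|B|$ is attained in $\Lambda$. Let $\e_n\to0$ and $v_n\in H^s_{A_{\e_n}}$ satisfy
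\begin{equation}\label{low}
\limsup_{n\to\infty}\Big(\frac b4[v_n]^4-\frac1p\int_{\Lambda/h_n}|v_n|^p\Big)\le m(B_0).
\end{equation}
Then the quantity in brackets tends to $m(B_0)$. Moreover, along a subsequence there are $y_n\in\Lambda$ with $B(y_n)\to\BB$, $|\BB|=B_0$, and a minimizer $U$ of $I_\BB$ such that
\[
\|T_{y_n}v_n-U\|_{\2}+\|T_{y_n}v_n-U\|_{L^2((\Lambda-y_n)/h_n)}\to0 .
\]
\end{prop}

\begin{proof}
Let $S_\e=\inf_v[v]^2/\|v\|^2_{L^p(\Lambda/h)}$ and $\sigma=\liminf_{\e\to0}S_\e$. Lemma \ref{poinc} gives $\sigma>0$. Testing with $T_y^{-1}\phi$, where $y\in\Lambda$, $|B(y)|=B_0$ and $\phi$ has compact support, we get $\sigma\le S(B_0)$ from \eqref{gauge} and Lemma \ref{basic}.

\smallskip\noindent
{\bf Step 1.} Consider first any sequence with $\|v_n\|_{L^p(\Lambda/h_n)}=1$ and $[v_n]^2\to\sigma$. Summing the Sobolev inequality over the unit lattice cubes $Q$ which meet $\Lambda/h_n$, and using Lemma \ref{poinc} on $\Lambda_d$, we find
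\[
1\le C\sup_Q\|v_n\|_{L^p(Q)}^{p-2}\sum_Q\big\||v_n|\big\|^2_{H^s(Q)}\le C\sup_Q\|v_n\|_{L^p(Q)}^{p-2}.
\]
So there are $y_n\in\Lambda$ such that $\tilde v_n=T_{y_n}v_n$ satisfies $\|\tilde v_n\|_{L^p(\ball_2(0))}\ge c$. Along a subsequence $B(y_n)\to\BB$ with $|\BB|\ge B_0$, and $A_n:=A_{\e_n,y_n}\to\frac12\BB\times x$ locally uniformly. By Lemma \ref{basic}-$(iv)$ we may assume $\tilde v_n\to U\ne0$ a.e. Hence $D_{A_n}\tilde v_n\rightharpoonup D_\BB U$ in $L^2(\R^6)$. Lemma \ref{poinc} bounds $\tilde v_n$ in $L^2(\ball_{d/h_n}(0))$, so $U\in H^s_\BB$. For compactly supported $\phi\in H^s_\BB$, Lemma \ref{basic}-$(iii)$ yields
\begin{equation}\label{split}
[\tilde v_n-\phi]_{A_n}^2\to\sigma-[U]_\BB^2+[U-\phi]_\BB^2 .
\end{equation}

Put $\Omega_n=(\Lambda-y_n)/h_n$ and assume $\int_{\Omega_n}|U|^p\to t$. The Brezis--Lieb lemma \cite{BL}, applied to $U+1_{\Omega_n}(\tilde v_n-U)$, gives $\int_{\Omega_n}|\tilde v_n-U|^p\to1-t$. We apply the definition of $S_{\e_n}$ to $T_{y_n}^{-1}(\tilde v_n-\phi)$, let $n\to\infty$, and then let $\phi\to U$. This gives the first of the inequalities
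\[
\sigma(1-t)^{2/p}\le\sigma-[U]_\BB^2,\qquad[U]_\BB^2\ge S(|\BB|)\|U\|_p^2\ge S(B_0)t^{2/p}\ge\sigma t^{2/p}.
\]
The first one shows that $t>0$. Together they give $(1-t)^{2/p}+t^{2/p}\le1$, so $t=1$ and equality holds throughout. Thus $\sigma=S(B_0)=[U]_\BB^2$, $|\BB|=B_0$ and $\|U\|_p=1$. Now \eqref{split} and Lemmas \ref{basic} and \ref{poinc} give
\[
\limsup_{n\to\infty}\big(\|\tilde v_n-\phi\|_{\2}+\|\tilde v_n-\phi\|_{L^2(\Omega_n)}\big)\le C[U-\phi]_\BB .
\]
Letting $\phi\to U$, we see that $\tilde v_n\to U$ in the required sense.

\smallskip\noindent
{\bf Step 2.} Sequences as in Step 1 exist, so $\sigma=S(B_0)$. Now let $(v_n)$ satisfy \eqref{low}, and put $t_n=\|v_n\|_{L^p(\Lambda/h_n)}$ and $R_n=[v_n]^2/t_n^2\ge S(B_0)-o(1)$. The bracket equals $\frac b4R_n^2t_n^4-\frac1pt_n^p$. Hence $R_n\to S(B_0)$ and $t_n\to(bS(B_0)^2)^{-1/(4-p)}$. We conclude by applying Step 1 to $v_n/t_n$.
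\end{proof}

From here to the end of Section 5 we assume $(V)$ and $(B)$, and we write $m_0=m(B_0)$. The set $\Lambda_d$ is admissible for a small $d>0$, which we fix. After a translation, $0\in\Lambda$. We define
\[
\kappa=h^{(1-s)(p-2)},\qquad P(x)=\frac{\mu V_0}2+\frac\kappa{|x|^{2s}},
\]
\[
g(x,t)=\begin{cases}f_\e(t)&\mbox{if }hx\in\Lambda,\\ \max\{-P(x),\min\{f_\e(t),P(x)\}\}&\mbox{if }hx\notin\Lambda.\end{cases}
\]
Let $J_\e$ be the functional \eqref{I} with $F_\e(t)$ replaced by $\int_0^tg(x,r)\,dr$. It is of class $C^1$ on the Hilbert space $X_\e=\{v\in H^s_{A_\e}:\int V(hx)|v|^2<\infty\}$. Its critical points solve the modified problem
\begin{equation}\label{MP}
(a_\e+b[v]^2)(-\Delta)^s_{A_\e}v+\mu V(hx)v=g(x,|v|^2)v\quad\mbox{in }\R^3 .
\end{equation}

We use \eqref{fe} and Lemma \ref{poinc} in $\Lambda/h$, and Hardy's inequality outside. This gives, with $o(1)$ independent of $v$,
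\begin{equation}\label{lower}
J_\e(v)\ge\frac b4[v]^4-\frac1p\int_{\Lambda/h}|v|^p+\frac\mu4\int_{\R^3}V(hx)|v|^2-o(1)\big([v]^2+[v]^p\big).
\end{equation}
Since $\int_{\Lambda/h}|v|^p\le C[v]^p$ and $p<4$, for small $\e$ the functional $J_\e$ is bounded from below, and
\begin{equation}\label{bounds}
J_\e(v)\le\frac{m_0}2\quad\Longrightarrow\quad c\le[v]\le C\ \mbox{ and }\ \mu\int_{\R^3}V(hx)|v|^2\le C .
\end{equation}

\begin{lem}\label{PS}
For small $\e$, $J_\e$ satisfies the Palais--Smale condition at all levels below $m_0/2$.
\end{lem}

\begin{proof}
By \eqref{bounds}, a Palais--Smale sequence $(v_n)$ at such a level is bounded, and $K_n=a_\e+b[v_n]^2\ge c$. We may assume that $r_n=v_n-v$ tends to $0$ weakly in $X_\e$, a.e., and in $L^p_{loc}$. Then $|r_n|\rightharpoonup0$ in $L^2$. Since $P$ is bounded outside $\Lambda/h$, the relation $\langle J_\e'(v_n),r_n\rangle=o_n(1)$ gives
\[
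K_n[r_n]^2+\mu\int V(hx)|r_n|^2\le\int P|r_n|^2+o_n(1)\le\frac\mu2\int V(hx)|r_n|^2+C\kappa[r_n]^2+o_n(1).
\]
For small $\e$ we have $C\kappa<c$, and so $r_n\to0$ in $X_\e$.
\end{proof}

\section{Multiplicity result for the modified problem}

We use the argument of \cite{BC} in a form which counts orbits $\{e^{\imath\theta}v:\theta\in\R\}$.

\begin{lem}\label{LS}
Let $J$ be a $C^1$ functional on a complex Hilbert space which is constant on orbits, is bounded from below, and satisfies the Palais--Smale condition at all levels $\le\ell$. Let $\Sigma=\{J\le\ell\}$, and let $M$ be a compact subset of an open set $\mathcal O\subset\R^3$. Suppose that $\Phi:M\to\Sigma$ and $\beta:\Sigma\to\mathcal O$ are continuous, that $\beta$ is constant on orbits, and that $\beta\circ\Phi$ is homotopic in $\mathcal O$ to the inclusion. Then $\Sigma$ contains at least $\cat_{\mathcal O}(M)$ critical orbits.
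\end{lem}

\begin{proof}
For $Y\subset\Sigma$, let $\gamma(Y)$ be the least number of relatively open subsets of $\Sigma$ which cover $Y$ and on each of which $\beta$ is homotopic to a constant. Then $\gamma$ is monotone and subadditive, and it does not decrease under deformations in $\Sigma$. Pulling a cover back by $\Phi$ shows that $\gamma(\Sigma)\ge\cat_{\mathcal O}(M)$.

Each orbit has a neighborhood which $\beta$ maps into a ball in $\mathcal O$. Suppose there are finitely many critical orbits. By the deformation lemma \cite{R}, $\gamma(\{J\le t\})$ can increase only at critical levels, and by at most the number of critical orbits at that level. Since it vanishes for $t<\inf J$, the claim follows.
\end{proof}

\begin{thm}\label{mod}
There are $\eta_\e\to0$ such that, for small $\e$, the set $\Sigma_\e=\{J_\e\le m_0+\eta_\e\}$ contains a solution of \eqref{MP}. If $B/|B|:M\to\mathbb S^2$ is homotopic to a constant and $\delta>0$, then for small $\e$ it contains at least $\cat_{M_\delta}(M)$ geometrically distinct solutions.
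\end{thm}

\begin{proof}
Assume first the homotopy condition. Since $R\mapsto Re_3$ is a fibration $SO(3)\to\mathbb S^2$, there is a continuous map $R:M\to SO(3)$ with $B(y)=B_0R(y)e_3$. For $\phi\in H^s_{B_0e_3}\setminus\{0\}$ with compact support we set
\[
\Phi_\e(y)=T_y^{-1}\big(\phi\circ R(y)^{-1}\big),\qquad\beta_\e(v)=\frac{\int_{\Lambda/h}hx\,|v|^p\,dx}{\int_{\Lambda/h}|v|^p\,dx}.
\]
The map $\Phi_\e:M\to X_\e$ is continuous, because the norms of $X_\e$ and $H^s$ are equivalent on functions supported in a fixed ball. For small $\e$, $\Phi_\e(y)$ is supported in $\Lambda/h$. By \eqref{gauge}, Lemma \ref{basic}-$(iii)$ and \eqref{fe},
\[
J_\e(\Phi_\e(y))\to I_{B_0e_3}(\phi)\quad\mbox{and}\quad\beta_\e(\Phi_\e(y))\to y,\quad\mbox{uniformly in }y\in M .
\]
Let $\phi$ run slowly through a minimizing sequence as $\e\to0$. We obtain $\eta_\e\to0$ such that $\Phi_\e(M)\subset\Sigma_\e$ and $|\beta_\e(\Phi_\e(y))-y|\le\eta_\e$.

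Let $\e_n\to0$ and $v_n\in\Sigma_{\e_n}$. By \eqref{lower} and \eqref{bounds}, Proposition \ref{cc} applies. Along a subsequence $y_n\to y_0\in\overline\Lambda$ with $|B(y_0)|=B_0$, so $y_0\in M$ by $(B)$. The convergence of $T_{y_n}v_n$ gives $\beta_{\e_n}(v_n)\to y_0$.

Hence, for small $\e$, $\beta_\e$ maps $\Sigma_\e$ into the interior $\mathcal O$ of $M_\delta$, and $\beta_\e\circ\Phi_\e$ is homotopic in $\mathcal O$ to the inclusion along segments. Lemmas \ref{PS} and \ref{LS} give $\cat_{\mathcal O}(M)\ge\cat_{M_\delta}(M)$ critical orbits.

Without the homotopy condition, the construction at one point of $M$ shows that $\Sigma_\e\ne\emptyset$. Then $J_\e$ has a minimizer by Lemma \ref{PS} and Ekeland's principle.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We must show that the truncation is inactive. Take a sequence $\e\to0$ and solutions $v=v_\e\in\Sigma_\e$ of \eqref{MP}. We pass to the subsequence given by Proposition \ref{cc}, with points $x_\e\to x_0\in M$ and limit $U$, and we put
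\[
w=|v|,\qquad\xi=x_\e/h,\qquad K=a_\e+b[v]^2\in[c,C].
\]
By \eqref{fe},
\begin{equation}\label{g}
|g(x,t^2)|\le|f_\e(t^2)|\le\frac{\mu V_0}4+Ct^{p-2}.
\end{equation}

\begin{lem}\label{sup}
We have $\|w\|_\infty\le C$ and
\begin{equation}\label{mean}
w(z)^2\le C\int_{\R^3}\frac{w(x)^2}{\langle x-z\rangle^{3+2s}}\,dx\quad\mbox{for a.e. }z .
\end{equation}
Moreover, $w(z)\to0$ as $|z-\xi|\to\infty$, uniformly along the sequence.
\end{lem}

\begin{proof}
Lemma \ref{kato} and \eqref{g} give $(-\Delta)^sw\le Cw^{p-1}$ weakly. By density we may test with any nonnegative function in $H^s$, so $w\le C\,\mathcal K*(w+w^{p-1})$. By \eqref{kernel} and Young's inequality, a bound for $w$ in $L^q$ with $q\ge\2$ implies a bound in $L^r$ whenever
\[
0\le\frac1q-\frac1r<\frac{2s}3-\frac{p-2}{\2}.
\]
The right-hand side is positive because $p<\2$. Starting from $q=\2$, we reach $r=\infty$ in finitely many steps.

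Therefore $w\le C\,\mathcal K*w$. Since $s>\frac34$, we have $\int\mathcal K^2\langle x\rangle^{3+2s}<\infty$, and \eqref{mean} follows from the Cauchy--Schwarz inequality. The last assertion follows from \eqref{mean}, H\"older's inequality and the convergence $w(\cdot+\xi)\to|U|$ in $L^{\2}$.
\end{proof}

The next lemma uses the mass produced by the field.

\begin{lem}\label{inner}
We have $w(z)\le C\langle z-\xi\rangle^{-3/2}$ for a.e. $z\in\Lambda/h$.
\end{lem}

\begin{proof}
For $R\ge1$ let $\chi(x)=\langle(x-z)/R\rangle^{-(3+2s)/2}$. We claim that
\begin{equation}\label{Gamma}
\Gamma_\chi\le CR^{-2s}\chi^2 .
\end{equation}
By scaling we may take $R=1$ and $z=0$. If $|x-y|\le\langle x\rangle/2$, then $|\chi(x)-\chi(y)|\le C\chi(x)|x-y|/\langle x\rangle$, so this region contributes at most $C\chi(x)^2$ to $\Gamma_\chi(x)$. Its complement contributes at most $C\chi(x)^2+C\langle x\rangle^{-3-2s}\|\chi\|_2^2$. This proves \eqref{Gamma}.

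Let $Z=\Lambda_d/h$. We test \eqref{MP} with $\chi^2v$. By Lemma \ref{poinc}, Lemma \ref{basic}-$(ii)$, \eqref{g} and \eqref{Gamma},
\[
\int_Z\chi^2w^2\le C[\chi v]^2\le C_1\int_{\R^3}\big(w^{p-2}+R^{-2s}\big)\chi^2w^2,
\]
with $C_1$ independent of $R$ and $z$. By Lemma \ref{sup} we can fix $R$ and $R_0$ such that $C_1(w^{p-2}+R^{-2s})\le\frac12$ outside $\ball_{R_0}(\xi)$. Absorbing the integral over $Z\setminus\ball_{R_0}(\xi)$ and using \eqref{mean}, we get
\[
w(z)^2\le C\int_{\R^3}\chi^2w^2\le C\langle z-\xi\rangle^{-3-2s}+C\int_{\R^3\setminus Z}\chi^2w^2 .
\]
If $z\in\Lambda/h$ and $x\notin Z$, then $|x-z|\ge d/h$ and $|x|\le C|x-z|$. Hence $\chi(x)^2\le Ch^3|x|^{-2s}$, and by Hardy's inequality the last term is at most $Ch^3$. Finally, $h\le C\langle z-\xi\rangle^{-1}$ on $\Lambda/h$.
\end{proof}

\begin{lem}\label{outer}
Let $\psi(x)=h^{3/2}|hx|^{-s}$. For small $\e$ we have $w\le C\psi$ a.e. outside $\Lambda/h$.
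\end{lem}

\begin{proof}
Take $\zeta\in C_c^\infty(\Lambda,[0,1])$ equal to $1$ near $M$, and put $w_1=\zeta(h\,\cdot)w$ and $w_2=w-w_1$. By Lemma \ref{inner},
\[
\int_{\R^3}w_1\le Ch^{-3/2},\qquad w_2\le Ch^{3/2}\le C\psi\ \mbox{ in }\Lambda/h .
\]
Let $0\le\phi\in H^s$ have compact support and vanish in $\Lambda/h$. For $x\notin\Lambda/h$ and $y\in\supp w_1$ we have $|x-y|\ge c|x|$ and $|hx|\ge c$. Therefore
\[
-\langle w_1,\phi\rangle_0=2\iint\frac{w_1(y)\phi(x)}{|x-y|^{3+2s}}\,dxdy\le C\int\frac{h^{3/2}|hx|^{-3}\phi}{|x|^{2s}}\le C_2\int\frac{\psi\phi}{|x|^{2s}} .
\]
Outside $\Lambda/h$ we have $g-\mu V(hx)\le\kappa|x|^{-2s}$ and $w=w_2$. So Lemma \ref{kato} and \eqref{power} give, for $L>0$,
\[
\langle w_2-L\psi,\phi\rangle_0\le\int\Big(\frac\kappa Kw_2+(C_2-Lc_s)\psi\Big)\frac\phi{|x|^{2s}} .
\]
The pairing of $\psi$ with $\phi$ converges absolutely, since $\psi$ is locally integrable, bounded at infinity and smooth near $\supp\phi$. We fix $L\ge2C_2/c_s$, independent of $\e$, such that $w_2\le L\psi$ in $\Lambda/h$. For small $\e$ we have $\kappa/K\le c_s/2$, and thus
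\[
\langle w_2-L\psi,\phi\rangle_0\le\frac\kappa K\int\frac{(w_2-L\psi)\phi}{|x|^{2s}} .
\]

Let $\phi_t=(w_2-L\psi-t)^+$. For $t>0$ this function vanishes in $\Lambda/h$, has compact support by Lemma \ref{sup}, and belongs to $H^s$. Hence
\[
c\int\frac{\phi_t^2}{|x|^{2s}}\le[\phi_t]_0^2\le\langle w_2-L\psi,\phi_t\rangle_0\le\frac\kappa K\int\frac{\phi_0^2}{|x|^{2s}} .
\]
The last integral is finite because $\phi_0\le w$. Letting $t\to0$, we get $\phi_0=0$ as soon as $\kappa/K<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\mu=h^{\alpha(p-2)}$, we have $\mu^{(4-p)/2}=h^{(2s-3/2)(p-2)}$. By Lemma \ref{outer} and Young's inequality, outside $\Lambda/h$,
\begin{equation}\label{key}
w^{p-2}\le Ch^{(\frac32-s)(p-2)}|x|^{-s(p-2)}=C\kappa^3\mu^{\frac{4-p}2}\big(|x|^{-2s}\big)^{\frac{p-2}2}\le C\kappa^3\big(\mu+|x|^{-2s}\big).
\end{equation}
Together with \eqref{g}, this gives $|f_\e(t^2)|\le P(x)$ for $0\le t\le w(x)$ when $\e$ is small. So $v$ is a critical point of $I_\e$, and $I_\e(v)=J_\e(v)$. The sequence was arbitrary. Hence, for all small $\e$, every solution $v$ given by Theorem \ref{mod} yields a solution $u_\e=\e^{-\alpha/2}v(\cdot/\sqrt\e)$ of \eqref{P}.

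By \eqref{key}, \eqref{bounds} and Hardy's inequality, $\int_{\R^3\setminus(\Lambda/h)}w^p\le C\kappa^3\to0$. With Proposition \ref{cc} and \eqref{lower}, this shows that $T_{x_\e}v\to U$ in $L^p\cap L^{\2}$ and $I_\e(v)\to m_0$, which is \eqref{spike}. Finally, Lemmas \ref{inner} and \ref{outer}, written in the original variables, give \eqref{decay}.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

No truncation is needed here. We treat three cases together:
\begin{itemize}
\item[(I)] Theorem \ref{thm2} with $B_0>0$;
\item[(II)] Theorem \ref{thm2} with $B_0=0$;
\item[(III)] Theorem \ref{thm3}, where we put $B_0=|B|$.
\end{itemize}
In each case $M$ is compact and nonempty. In cases (I) and (III) we keep $h=\sqrt\e$, and $\R^3$ is admissible.

In case (II) the length scale depends on how $B$ vanishes, so we define it spectrally. The set $\R^3\setminus M_\delta$ is admissible, and in the original variables Lemma \ref{poinc} reads
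\begin{equation}\label{away}
\int_{\R^3\setminus M_\delta}|u|^2\le C_\delta\,\e^s[u]^2_{A/\e}.
\end{equation}
With the Sobolev inequality on $M_\delta$, this shows that $\lambda_\e=\inf_u[u]^2_{A/\e}/\|u\|_2^2$ is positive. Using \eqref{gauge} at a zero of $B$, we get $\limsup\e^s\lambda_\e\le[\phi]_0^2/\|\phi\|_2^2$ for every $\phi\in C_c^\infty\setminus\{0\}$. Hence $\e^s\lambda_\e\to0$. In case (II) we define $A_\e$, $H$, $\mu$ and $I_\e$ with
\[
h=\lambda_\e^{-1/(2s)},\qquad\mbox{so that}\quad\sqrt\e/h\to0\quad\mbox{and}\quad\inf_v\,[v]^2/\|v\|_2^2=1 .
\]

In all three cases we now have $\|v\|_2+\|v\|_p\le C[v]$. By \eqref{fe},
\begin{equation}\label{approx}
\Big|I_\e(v)-\frac b4[v]^4+\frac1p\|v\|_p^p\Big|\le o(1)\big([v]^2+[v]^p\big).
\end{equation}
Thus $\ell_\e=\inf I_\e$ is finite. For each $\nu>0$ and small $\e$, both $[v]$ and $\|v\|_p$ lie between two positive constants on $\{I_\e\le-\nu\}$.

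\begin{lem}\label{PS2}
For every $\nu>0$ there is $\rho>0$ with the following property. For small $\e$, every Palais--Smale sequence of $I_\e$ with $I_\e(v_n)\le-\nu$ and $\|v_n\|_{L^p((\R^3\setminus M_1)/h)}\le\rho$ has a convergent subsequence.
\end{lem}

\begin{proof}
We may assume that $r_n=v_n-v$ tends to $0$ weakly, a.e., and in $L^p_{loc}$. Then $\limsup\|r_n\|_p\le2\rho$, and $|r_n|\rightharpoonup0$ in $L^2$ and in $L^p$. Testing with $r_n$ and using \eqref{fe}, we obtain
\[
b[v_n]^2[r_n]^2\le C\mu\|r_n\|_2^2+C\|r_n\|_p^p+o_n(1)\le C(\mu+\rho^{p-2})[r_n]^2+o_n(1).
\]
Since $[v_n]\ge c$, we get $r_n\to0$ when $\rho$ and $\e$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $B_0>0$, and of Theorem \ref{thm3}]
The test functions $T_y^{-1}\phi$ with $y\in M$ give $\limsup\ell_\e\le m(B_0)$. Let $\eta_\e\to0$ be positive and put $\Sigma_\e=\{I_\e\le\ell_\e+\eta_\e\mu\}$. By \eqref{approx}, Proposition \ref{cc} with $\Lambda=\R^3$ applies to any sequence $v_n\in\Sigma_{\e_n}$ with $\e_n\to0$. So $I_{\e_n}(v_n)\to m(B_0)$, and along a subsequence $\tilde v_n=T_{y_n}v_n\to U$ in $L^2\cap L^{\2}$.

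We claim that $\dist(y_n,M)\to0$. In case (I) this follows from $|B(y_n)|\to B_0$. In case (III), $A_{\e,y}=\frac12B\times x$ for all $y$, so $T_y^{-1}T_{y_n}$ changes only the term of $I_\e$ containing $V$. For $y\in M$, the inequality $I_{\e_n}(T_y^{-1}\tilde v_n)\ge\ell_{\e_n}$ then gives
\[
\int_{\R^3}\big(V(y_n+h_nx)-V(y+h_nx)\big)|\tilde v_n|^2dx\le2\eta_{\e_n}.
\]
Since $V$ is bounded, it follows that $\int(V(y_n+h_nx)-V_0)|U|^2dx\to0$. By Fatou's lemma and the assumption on $V$, the sequence $(y_n)$ is bounded and its limit points lie in $M$. This proves the claim.

The claim, with $2\eta_\e$ in place of $\eta_\e$, shows that $\|v\|_{L^p((\R^3\setminus M_1)/h)}\to0$ uniformly on $\{I_\e\le\ell_\e+2\eta_\e\mu\}$. By Lemma \ref{PS2}, for small $\e$ the Palais--Smale condition holds at all levels $\le\ell_\e+\eta_\e\mu$. So $\ell_\e<0$ is attained. Moreover, every family of critical points in $\Sigma_\e$ gives a magnetic spike at $M$.

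It remains to count solutions in case (III). Take minimizers $v_n$ and a subsequence as above, and put $\Phi_n(y)=T_y^{-1}\tilde v_n$ for $y\in M$. This map is continuous, because the $T_y^{-1}$ are isometries and compactly supported functions are dense. Since $\tilde v_n$ converges in $L^2$, uniformly in $y\in M$,
\[
I_{\e_n}(\Phi_n(y))\le\ell_{\e_n}+\frac\mu2\int_{\R^3}\big(V(y+h_nx)-V_0\big)|\tilde v_n|^2dx=\ell_{\e_n}+o(\mu).
\]
Hence $\Phi_n(M)\subset\Sigma_{\e_n}$ for a suitable choice of $\eta_{\e_n}\to0$. Define $\beta_\e$ as in Section 4, with $M_1$ in place of $\Lambda$. Then $\beta_{\e_n}(\Phi_n(y))\to y$ uniformly. By the claim, $\beta_{\e_n}$ maps $\Sigma_{\e_n}$ into the interior of $M_\delta$ for large $n$. Lemma \ref{LS} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $B_0=0$]
Fix $\nu,\delta>0$. After rescaling, \eqref{away} becomes $\int_{(\R^3\setminus M_\delta)/h}|v|^2\le C_\delta(\sqrt\e/h)^{2s}[v]^2$. By interpolation,
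\begin{equation}\label{conc}
\|v\|_{L^p((\R^3\setminus M_\delta)/h)}\to0\quad\mbox{uniformly on }\{I_\e\le-\nu\}.
\end{equation}
By Lemma \ref{PS2}, for small $\e$ the Palais--Smale condition holds at all levels below $-\nu$.

Fix $k\in\mathbb N$. Choose $v\neq0$ with $[v]^2\le2\|v\|_2^2$. Take a real $\chi\in C_c^\infty(\ball_1(0))$ with $\|\chi\|_2=1$, and put $\chi_z=\chi(\cdot-z)$. By Lemma \ref{basic}-$(ii)$,
\[
\int_{\R^3}[\chi_zv]^2dz\le2[v]^2+2[\chi]_0^2\|v\|_2^2\le C\int_{\R^3}\|\chi_zv\|_2^2\,dz .
\]
So for some $z$ there is a function $\phi$ supported in $\ball_1(z)$ with $\|\phi\|_2=1$ and $[\phi]\le C$. By Lemma \ref{basic}-$(i)$ and the compact Sobolev embedding, $|\phi|(\cdot+z)$ lies in a compact subset of $L^p\setminus\{0\}$ which does not depend on $\e$.

Let $q$ range over the unit sphere of the space of real polynomials in $x_1$ of degree less than $2k$. Such a $q$ vanishes only on a null set. By compactness and Lemma \ref{basic}-$(ii)$,
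\[
\|q(\cdot-z)\phi\|_p\ge c_k,\qquad[q(\cdot-z)\phi]\le C_k .
\]
Since $p<4$, \eqref{approx} provides $t,\nu>0$, independent of $\e$, such that $I_\e(tq(\cdot-z)\phi)\le-2\nu$ for all such $q$ and small $\e$. In particular $\ell_\e\le-2\nu$, so $\ell_\e$ is attained.

The set $\{I_\e\le-2\nu\}$ thus has Krasnoselskii genus at least $2k$. By the minimax theorem for even functionals \cite{R}, there are critical values $d_1\le\dots\le d_{2k}\le-2\nu$, and if $d_j=d_{j+2}$ then the critical set at this level has genus at least $3$. A finite union of nontrivial orbits has genus at most $2$. So either there are infinitely many critical orbits in $\{I_\e\le-2\nu\}$, or $d_1<d_3<\dots<d_{2k-1}$. In both cases we obtain $k$ geometrically distinct solutions.

These solutions and all minimizers satisfy \eqref{conc} and $\|v\|_p\ge c$, which gives the concentration statement. Their energy satisfies
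\[
\e^{\frac{\alpha p-3}2}\E_\e(u_\e)\le-2\nu\,\e^{\frac{\alpha p-3}2}H^ph^3=-2\nu\,(h/\sqrt\e)^{\alpha p+3}\to-\infty .\qedhere
\]
\end{proof}

\end{document}
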